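\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\begin{document}

\title[The index of the inhomogeneous nearly Kähler $S^3\times S^3$]{A short proof of the index bound for the inhomogeneous nearly Kähler $S^3\times S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solé-Farré proved that the inhomogeneous nearly Kähler structure of Foscolo and Haskins on $S^3\times S^3$ has Hitchin index at least one and Einstein co-index at least four. We give a short variational proof.

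Solutions of the scalar equation $\Delta f=6f$ on the two sides of a principal orbit produce a test form whose Rayleigh quotient is exactly $6$. This form has a corner, so it is not a minimiser, and there is an eigenvalue below $6$. The argument works on any non-round cohomogeneity one example on which a certain coefficient of the structure has a zero.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M^6,g,J,\omega,\rho)$ be a closed connected nearly Kähler manifold, that is, a six-manifold with an $\SU(3)$-structure satisfying
\[
d\omega=3\rho\;,\qquad d{*\rho}=-2\omega^2\;.
\]
The cone over $M$ has holonomy inside $G_2$, and $\operatorname{Ric}=5g$. Write $\Omega^2_8$ for the space of primitive $(1,1)$-forms, which we also call forms of type $8$. They satisfy $*\beta=-\omega\wedge\beta$ and $\rho\wedge\beta=0$. Set
\begin{equation}\label{eigen}
\E(\nu)=\left\{\beta\in\Omega^2_8\;\middle|\; d^*\beta=0,\ \Delta\beta=\nu\beta\right\}.
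\end{equation}
The \emph{Hitchin index}, introduced by Solé-Farré \cite{SF24a}, equals $\sum_{0<\nu<12}\dim\E(\nu)$. The \emph{Einstein co-index} is the number of eigenvalues below $10$, with multiplicity, of the Lichnerowicz Laplacian $\Delta_L$ on trace-free, divergence-free symmetric $2$-tensors.

The Hitchin index vanishes on the four homogeneous examples \cite{KL20,MS10}. Foscolo and Haskins \cite{FH17} found two further examples, on $S^6$ and $S^3\times S^3$, both of cohomogeneity one. In answer to a question of Karigiannis and Lotay, Solé-Farré proved the following result \cite[Thm.~5.6]{SF24b}, of which we give a new proof.

\begin{theorem*}[Thm.~\ref{main}]
The inhomogeneous nearly Kähler $S^3\times S^3$ of Foscolo and Haskins has $\E(\nu)\neq0$ for some $\nu\in(0,6)$. It has Hitchin index at least one and Einstein co-index at least four.
\end{theorem*}

The proof in \cite{SF24b} is a shooting argument. It reduces \eqref{eigen} to a singular system of four ODEs with two constraints, solves this system for every value of the spectral parameter, derives matching conditions, and then tracks the signs of the solutions. We replace these steps by a single test form. The outcome is a criterion in terms of one coefficient $w_1$ of the nearly Kähler structure, recalled in Section~\ref{secFH}.

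\begin{theorem*}[Thm.~\ref{criterion}]
Let $M$ be a cohomogeneity one nearly Kähler manifold other than the round sphere. If $w_1$ vanishes on a principal orbit, then $\E(\nu)$ contains a non-zero invariant form for some $\nu\in[0,6)$.
\end{theorem*}

The inhomogeneous $S^3\times S^3$ satisfies this hypothesis by construction. The idea of the proof is as follows. By a formula of Moroianu and Semmelmann \cite{MS10}, if $\Delta f=6f$ on an open set, then the type $8$ part of $dJdf$ solves the equations in \eqref{eigen} there, with $\nu=6$. We take one such function on each side of the orbit where $w_1=0$. By Obata's theorem the two functions are independent, and this lets us join the two forms continuously, but with a corner. The resulting form has Rayleigh quotient $6$. Minimisers are smooth, so the minimum is less than $6$.

The closest earlier work is \cite{SF24b}, and we owe to it the choice of the value $6$. It is shown there that the constraints degenerate at $\nu=6$, and that one component of the corresponding solution has a transverse zero on the maximal volume orbit. On each half, our test form is a multiple of that solution, expressed through a scalar potential. We do not use any result of \cite{SF24b}. The corner argument is the classical one for broken Jacobi fields (cf.~\cite[\S15]{Mil63}). Test tensors were used by Gibbons, Hartnoll and Pope \cite{GHP03} to show that certain cohomogeneity one Einstein metrics of Böhm are unstable; see also \cite{Ver26} for those metrics. As in \cite{SF24b}, we pass from \eqref{eigen} to the co-index using a result of Schwahn \cite{Sch22}.

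\section{Cohomogeneity one nearly Kähler structures}\label{secFH}

Let $G=\SU(2)\times\SU(2)$ and $N_{1,1}=G/\triangle\U(1)$. Foscolo and Haskins construct two families $\Psi_a$ and $\Psi_b$, with $a,b>0$, of $G$-invariant nearly Kähler structures with principal orbit $N_{1,1}$. These close smoothly on a singular orbit $S^2$ and $S^3$ respectively. By a \emph{cohomogeneity one nearly Kähler manifold} we mean a closed nearly Kähler manifold $M$ obtained by joining two such halves. The distance $t$ from the first singular orbit identifies $M/G$ with an interval $[0,\ell]$. A prime denotes $\partial_t$.

\subsection{The structure along the principal orbits}

The isotropy representation of $N_{1,1}$ is the sum of a trivial line and two non-trivial planes, so the invariant $1$-forms are the multiples of a single form $\eta^{se}$. The invariant $2$-forms have a basis $\omega^{se}_0,\dots,\omega^{se}_3$, adapted to the homogeneous Sasaki--Einstein structure. It is orthonormal for the wedge product, with signature $(-,+,+,+)$, and $d\eta^{se}=-2\omega^{se}_1$. We need the following part of the description of $M$ in \cite{FH17}.

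\begin{proposition}[{\cite[\S2, Prop.~3.9, Thms.~4.4 \& 4.5]{FH17}}]\label{FH}
There are smooth functions $\lambda,\mu>0$ and $u_j,v_j$ $(j=0,1,2)$ on $(0,\ell)$, and a smooth map $A\colon(0,\ell)\to\SO_0(1,3)$, with the following properties.
\begin{enumerate}
\item[(i)] Put $\eta=\lambda\eta^{se}$ and $\omega_i=\mu\sum_{j=0}^3A_{ji}\,\omega^{se}_j$. On $(0,\ell)\times N_{1,1}$,
\begin{equation}\label{SU3}
\omega=\eta\wedge dt+\omega_1\;,\qquad \rho+i{*\rho}=(\omega_2+i\omega_3)\wedge(\eta+i\,dt)\;.
\end{equation}
The forms $dt$ and $\eta$ are orthonormal, and the $\omega_i$ are forms on the orthogonal $4$-plane, where $\omega_0$ is anti-self-dual and $\omega_1,\omega_2,\omega_3$ are self-dual.
\item[(ii)] We have $u_2<0$, $v_1=\mu^2$ and
\[
(A_{10},A_{11},A_{12},A_{13})=\Big(w_1,\frac{u_1}{\mu},0,\frac{\mu}{\lambda}\Big)\;,\qquad w_1=\frac{u_0v_2-u_2v_0}{\lambda\mu^2}\;.
\]
\item[(iii)] The nearly Kähler equations include
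\begin{gather*}
\lambda u_0'=-3v_0\;,\qquad \lambda u_2'=-3v_2\;,\\
v_0'=4\lambda u_0\;,\qquad v_1'=4\lambda u_1\;,\qquad v_2'=4\lambda u_2-3u_2/\lambda\;.
\end{gather*}
\item[(iv)] The function $u_0$ is not identically zero: $u_0(0)=a^2$ on $\Psi_a$, and $u_0'(0)=2b^2$ on $\Psi_b$.
\end{enumerate}
\end{proposition}

We record three consequences. First, the volume of the orbits is proportional to $\lambda\mu^2$, so for an invariant function $f$,
\begin{equation}\label{scalar}
\Delta f=-\frac{(\lambda\mu^2f')'}{\lambda\mu^2}=-\frac{(\lambda f')'}{\lambda}-2\frac{\mu'}{\mu}f'\;.
\end{equation}
Second, inverting the Lorentz matrix $A$ gives $\mu\omega^{se}_1=-w_1\omega_0+\frac{u_1}{\mu}\omega_1+\frac{\mu}{\lambda}\omega_3$. Since $2\mu\mu'=v_1'=4\lambda u_1$, it follows that
\begin{equation}\label{deta}
\lambda\,d\eta^{se}=\frac{2\lambda w_1}{\mu}\,\omega_0-\frac{\mu'}{\mu}\,\omega_1-2\omega_3\;.
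\end{equation}
The third concerns the zeros of $w_1$.

\begin{lemma}\label{simple}
Every zero of $w_1$ in $(0,\ell)$ is simple.
\end{lemma}
\begin{proof}
Let $W=\lambda\mu^2w_1=u_0v_2-u_2v_0$. By (iii), $W'=-3u_0u_2/\lambda$. As $u_2\neq0$, at a multiple zero of $W$ we would have $u_0=0$, and then $v_0=0$. The pair $(u_0,v_0)$ solves a homogeneous linear first order system, so it would vanish identically, contrary to (iv).
\end{proof}

\subsection{The inhomogeneous $S^3\times S^3$}

Each half $\Psi_b$ has a unique orbit of maximal volume, at a time $T_b$ \cite[Prop.~5.15]{FH17}.

\begin{theorem}[{\cite[Thm.~7.12, Lemmas 5.19 \& 8.4]{FH17}}]\label{FHexample}
There is $b\in(0,1)$ for which $w_1(T_b)=0$. Doubling $\Psi_b$ across the orbit $t=T_b$ gives a smooth inhomogeneous nearly Kähler structure on $S^3\times S^3$.
\end{theorem}

Uniqueness of $b$ is not proved in \cite{FH17}, and \cite{SF24b} works with the largest such value. Our argument applies to all of them.

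\section{The Laplacian on invariant forms of type 8}

From now on, $M$ is a cohomogeneity one nearly Kähler manifold that is not isometric to the round sphere. Since $\operatorname{Ric}=5g$, it carries no non-zero harmonic $1$-form, by Bochner's theorem. We also have the following classical bound.

\begin{theorem}[Lichnerowicz \cite{Lic58}, Obata \cite{Oba62}]\label{Obata}
On a closed connected six-manifold with $\operatorname{Ric}=5g$, other than the round sphere, every non-zero eigenvalue of $\Delta$ on functions is greater than $6$.
\end{theorem}

We identify vectors and $1$-forms using $g$, and take $\omega=g(J\cdot,\cdot)$. Thus $J\eta=dt$ and $Jdt=-\eta$. Let $\pi_8$ be the orthogonal projection onto forms of type $8$, and define
\[
\bar\Delta=\pi_8\Delta\colon\Omega^2_8\to\Omega^2_8\;,\qquad B=-\pi_8\,dJd\colon C^\infty(M)\to\Omega^2_8\;.
\]
The operator $\bar\Delta$ is elliptic, self-adjoint and non-negative, with quadratic form $\|d\beta\|^2+\|d^*\beta\|^2$. The next identities hold on any closed non-round nearly Kähler six-manifold, with no symmetry assumption.

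\begin{proposition}[{\cite[Eq.~(17), Prop.~4.11]{MS10}}]\label{MS}
For $\beta\in\Omega^2_8$ and $f\in C^\infty(M)$,
\begin{subequations}\label{MSall}
\begin{align}
\Delta\beta&=\bar\Delta\beta+(Jd^*\beta)\lrcorner\,\rho\;,\label{MS1}\\
\bar\Delta Bf&=B\Delta f\;,\label{MS2}\\
d^*Bf&=\tfrac23\,Jd(6f-\Delta f)\;.\label{MS3}
\end{align}
\end{subequations}
\end{proposition}

In \cite{MS10}, $\bar\Delta$ denotes the Hermitian Laplacian. It agrees with our operator because it preserves $\Omega^2_8$ and the last term of \eqref{MS1} has type $(2,0)+(0,2)$. Equations \eqref{MS2} and \eqref{MS3} are stated there for eigenfunctions, whose span is dense in $C^\infty(M)$. As identities between differential operators, \eqref{MSall} also hold locally. In particular, on any open set,
\begin{equation}\label{six}
\Delta f=6f\quad\Longrightarrow\quad d^*Bf=0\quad\text{and}\quad d^*d\,Bf=6\,Bf\;.
\end{equation}

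We first show that the condition $d^*\beta=0$ is automatic below the value $6$. This will allow us to minimise without a constraint.

\begin{lemma}\label{coclosed}
If $\beta\in\Omega^2_8$ is invariant and $\bar\Delta\beta=\nu\beta$ with $\nu<6$, then $\beta\in\E(\nu)$.
\end{lemma}
\begin{proof}
Let $\alpha=Jd^*\beta$. The formal adjoint of $B$ satisfies $B^*\beta=d^*\alpha$, and the adjoint of \eqref{MS2} is $\Delta B^*=B^*\bar\Delta$. Hence $\Delta(d^*\alpha)=\nu\,d^*\alpha$. The function $d^*\alpha$ has mean zero, so it vanishes by Theorem~\ref{Obata}.

By invariance, $d^*\beta=p(t)\eta+q(t)dt$ on $(0,\ell)\times N_{1,1}$. This form is $L^2$-orthogonal to the closed form $\varphi(t)dt$ for every $\varphi\in C_c^\infty(0,\ell)$, so $q=0$. Thus $\alpha=p(t)dt$ is closed on a dense open set, and hence on $M$. Being closed and coclosed, $\alpha$ vanishes. So $d^*\beta=0$, and $\Delta\beta=\nu\beta$ by \eqref{MS1}.
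\end{proof}

Next we compute $B$ on invariant functions. As in \cite{SF24b}, we use the two invariant forms of type $8$
\[
\omega_0\qquad\text{and}\qquad\sigma=2\eta\wedge dt-\omega_1\;.
\]

\begin{lemma}\label{formula}
For an invariant function $f$, along the principal orbits,
\[
Bf=\frac{2\lambda w_1}{\mu}f'\,\omega_0+\Big(\frac13\Delta f+\frac{\mu'}{\mu}f'\Big)\sigma\;.
\]
\end{lemma}
\begin{proof}
We have $-Jdf=\lambda f'\eta^{se}$. By \eqref{scalar} and \eqref{deta},
\[
-dJdf=\Big(\Delta f+2\frac{\mu'}{\mu}f'\Big)\eta\wedge dt+f'\Big(\frac{2\lambda w_1}{\mu}\,\omega_0-\frac{\mu'}{\mu}\,\omega_1-2\omega_3\Big)\;.
\]
Substitute $\eta\wedge dt=\frac13(\omega+\sigma)$ and $\omega_1=\frac13(2\omega-\sigma)$. The projection $\pi_8$ fixes $\omega_0$ and $\sigma$. It annihilates $\omega$, and also $\omega_3$, which has type $(2,0)+(0,2)$ by \eqref{SU3}.
\end{proof}

Finally, we need one solution of the scalar equation for each singular orbit.

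\begin{lemma}\label{potentials}
There are smooth invariant solutions $f_-$ on $\{t<\ell\}\subset M$ and $f_+$ on $\{t>0\}\subset M$ of $\Delta f=6f$ which are linearly independent on $(0,\ell)$.
\end{lemma}
\begin{proof}
The volume of the tube $\{t\le\delta\}$ tends to zero with $\delta$. By the Sobolev inequality on $M$, its first Dirichlet eigenvalue therefore exceeds $6$ for small $\delta$. On such a tube, $\Delta f=6f$ has a unique solution with boundary value $1$. This solution is smooth, and it is invariant by uniqueness. By \eqref{scalar} it solves a linear second order ODE that is regular on $(0,\ell)$, so it extends to a solution $f_-\not\equiv0$ on $\{t<\ell\}$. The same construction at the other end gives $f_+$.

If $f_-$ and $f_+$ were proportional, they would define an eigenfunction on all of $M$ with eigenvalue $6$. Theorem~\ref{Obata} excludes this.
\end{proof}

\section{Index of the inhomogeneous $S^3\times S^3$}

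We can now build the test form.

\begin{proposition}\label{test}
Suppose that $w_1(T)=0$ for some $T\in(0,\ell)$. Then $M$ carries an invariant Lipschitz form $\beta$ of type $8$ which is not $C^1$ and satisfies
\[
\|d\beta\|^2+\|d^*\beta\|^2=6\|\beta\|^2\;.
\]
\end{proposition}
\begin{proof}
The orbit $\Sigma=\{t=T\}$ divides $M$ into $M_-=\{t\le T\}$ and $M_+=\{t\ge T\}$. For constants $c_\pm$, put $f=c_\pm f_\pm$ on $M_\pm$, and write $[\,\cdot\,]$ for the jump across $\Sigma$. By Lemma~\ref{potentials}, the two vectors $(f_\pm(T),f_\pm'(T))$ form a basis of $\R^2$. We may therefore choose $c_\pm$ so that
\[
[f]=-\frac{\mu'}{\mu}(T)\;,\qquad [f']=2\;.
\]
Define $\beta=Bf$ on each side separately. It is invariant, and it is smooth on each of $M_\pm$, including at the singular orbit and up to $\Sigma$. By Lemma~\ref{formula},
\[
\beta=h_0\,\omega_0+h_1\,\sigma\;,\qquad h_0=\frac{2\lambda w_1}{\mu}f'\;,\qquad h_1=2f+\frac{\mu'}{\mu}f'\;.
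\]
Since $w_1(T)=0$, the function $h_0$ vanishes at $T$ from both sides. Our choice of jumps gives $[h_1]=0$. So $\beta$ is continuous, hence Lipschitz, and its weak derivatives can be computed on each side. It is not $C^1$, because Lemma~\ref{simple} gives
\[
[h_0']=\frac{4\lambda w_1'}{\mu}(T)\neq0\;.
\]

By \eqref{six}, $d^*\beta=0$ and $d^*d\beta=6\beta$ on each side. Stokes' theorem yields
\begin{equation}\label{stokes}
\int_{M_\pm}\big(|d\beta|^2-6|\beta|^2\big)\vol=\int_{\partial M_\pm}\beta\wedge *d\beta\;.
\end{equation}
As $h_0(T)=0$, the forms $\beta$ and $-h_1(T)\,\omega$ have the same pull-back to $\Sigma$. So the right-hand side of \eqref{stokes} vanishes once we know that $\omega\wedge *d\beta=0$. On each side,
\[
\omega\wedge d\beta=d(\omega\wedge\beta)-3\rho\wedge\beta=-d{*\beta}=0\;.
\]
Thus $d\beta$ is a primitive $3$-form. The Hodge star acts by $\pm i$ on each $(p,q)$-component of such a form, so $*d\beta$ is primitive too, as required. Adding the two identities \eqref{stokes} completes the proof.
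\end{proof}

\begin{theorem}\label{criterion}
Let $M$ be a cohomogeneity one nearly Kähler manifold other than the round sphere. If $w_1$ has a zero in $(0,\ell)$, then $\E(\nu)$ contains a non-zero invariant form for some $\nu\in[0,6)$.
\end{theorem}
\begin{proof}
The operator $\bar\Delta$ commutes with $G$. Let $\nu\ge0$ be its lowest eigenvalue on invariant forms. By Rayleigh's principle, $\nu$ is the minimum of
\[
\frac{\|d\beta\|^2+\|d^*\beta\|^2}{\|\beta\|^2}
\]
over non-zero invariant forms of type $8$ and Sobolev class $H^1$. Moreover, every minimiser is an eigenform, and is therefore smooth. The form of Proposition~\ref{test} has quotient $6$ and is not smooth, so $\nu<6$. By Lemma~\ref{coclosed}, the minimisers belong to $\E(\nu)$.
\end{proof}

To treat the Einstein co-index, let $Z(\varepsilon)$ be the space of trace-free, divergence-free symmetric $2$-tensors $h$ with $\Delta_Lh=(10-\varepsilon)h$. The co-index is $\sum_{\varepsilon>0}\dim Z(\varepsilon)$.

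\begin{proposition}[{\cite[Lemmas 3.1 \& 3.2]{Sch22}}]\label{Schwahn}
On a closed nearly Kähler six-manifold, for $0<\varepsilon<\frac{25}{4}$ with $\varepsilon\neq6$,
\[
Z(\varepsilon)\cong\E\big(7-\varepsilon+\sqrt{25-4\varepsilon}\big)\oplus\E\big(7-\varepsilon-\sqrt{25-4\varepsilon}\big)\oplus\E(6-\varepsilon)\;.
\]
Furthermore, $Z(6)\cong\E(2)\oplus H^3(M;\R)$ and $Z(\frac{25}{4})\cong\E(\frac34)$.
\end{proposition}

\begin{theorem}\label{main}
For each nearly Kähler structure on $S^3\times S^3$ given by Theorem~\ref{FHexample}, the space $\E(\nu)$ contains a non-zero invariant form for some $\nu\in(0,6)$. The Hitchin index is at least $1$, and the Einstein co-index is at least $4$.
\end{theorem}
\begin{proof}
Since $w_1(T_b)=0$, Theorem~\ref{criterion} gives such a form with $\nu\in[0,6)$. As $b_2(S^3\times S^3)=0$, we have $\nu>0$. This proves the bound on the Hitchin index.

Let $s=\sqrt{1+4\nu}\in(1,5)$, and put $\varepsilon_1=6-\nu$ and $\varepsilon_2=5-\nu+s$. Then $\varepsilon_1\in(0,6)$, so $Z(\varepsilon_1)$ contains a copy of $\E(\nu)$ by Proposition~\ref{Schwahn}. We also have
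\[
\varepsilon_2>\varepsilon_1\;,\qquad 25-4\varepsilon_2=(s-2)^2\;,\qquad \nu=7-\varepsilon_2+(s-2)\;.
\]
Hence $Z(\varepsilon_2)$ contains a second copy of $\E(\nu)$. This remains true in the exceptional cases $\varepsilon_2=6$ and $\varepsilon_2=\frac{25}{4}$, which occur exactly when $\nu=2$ and $\nu=\frac34$ respectively. Adding the summand $H^3(M;\R)$ of $Z(6)$, the co-index is at least
\[
2\dim\E(\nu)+b_3(S^3\times S^3)\ge4\;.\qedhere
\]
\end{proof}

\section{Outlook}

Two homogeneous examples illustrate the scope of Theorem~\ref{criterion}. On the homogeneous $S^3\times S^3$ we have $\ell=\pi/\sqrt3$ and $w_1=\sin(\sqrt3\,t)/\sqrt3$. This has no zero in $(0,\ell)$, in agreement with the vanishing of the Hitchin index. On $\C P^3$, the function $w_1$ vanishes on the maximal volume orbit. The Hitchin index is again zero, so the form found by the theorem is the harmonic one, and the value $\nu=0$ cannot be excluded in general.

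This leaves the second example of Foscolo and Haskins, which we do not settle here.

\begin{question}
Does $w_1$ vanish on some principal orbit of the inhomogeneous nearly Kähler $S^6$?
\end{question}

Theorem~\ref{criterion} needs no symmetry between the two halves, and the zero may lie on any principal orbit. By the proof of Theorem~\ref{main}, a positive answer would show that this example has Hitchin index at least one and Einstein co-index at least two.

\begin{thebibliography}{GHP03}

\bibitem[FH17]{FH17}
L.~Foscolo and M.~Haskins, \emph{New $G_2$-holonomy cones and exotic nearly Kähler structures on $S^6$ and $S^3\times S^3$}, Ann. of Math. (2) \textbf{185} (2017), 59--130.

\bibitem[GHP03]{GHP03}
G.~W. Gibbons, S.~A. Hartnoll and C.~N. Pope, \emph{Bohm and Einstein--Sasaki metrics, black holes and cosmological event horizons}, Phys. Rev. D \textbf{67} (2003), 084024.

\bibitem[KL20]{KL20}
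S.~Karigiannis and J.~D. Lotay, \emph{Deformation theory of $G_2$ conifolds}, Comm. Anal. Geom. \textbf{28} (2020), 1057--1210.

\bibitem[Lic58]{Lic58}
A.~Lichnerowicz, \emph{Géométrie des groupes de transformations}, Dunod, Paris, 1958.

\bibitem[Mil63]{Mil63}
J.~Milnor, \emph{Morse theory}, Ann. of Math. Studies 51, Princeton University Press, 1963.

\bibitem[MS10]{MS10}
A.~Moroianu and U.~Semmelmann, \emph{The Hermitian Laplace operator on nearly Kähler manifolds}, Comm. Math. Phys. \textbf{294} (2010), 251--272; arXiv:0810.0164.

\bibitem[Oba62]{Oba62}
M.~Obata, \emph{Certain conditions for a Riemannian manifold to be isometric with a sphere}, J. Math. Soc. Japan \textbf{14} (1962), 333--340.

\bibitem[Sch22]{Sch22}
P.~Schwahn, \emph{Coindex and rigidity of Einstein metrics on homogeneous Gray manifolds}, J. Geom. Anal. \textbf{32} (2022); arXiv:2203.08005.

\bibitem[SF24a]{SF24a}
E.~Solé-Farré, \emph{Stability of nearly Kähler and nearly parallel $G_2$-manifolds}, arXiv:2410.21103.

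\bibitem[SF24b]{SF24b}
E.~Solé-Farré, \emph{The Hitchin index in cohomogeneity one nearly Kähler structures}, arXiv:2410.21106.

\bibitem[Ver26]{Ver26}
G.~Verger, \emph{Instability of Böhm's Einstein metrics}, arXiv:2608.25865.

\end{thebibliography}

\end{document}
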